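\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title[Weak limits for Chacon's automorphism: a short proof]{The weak closure of the powers of Chacon's automorphism: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janvresse, Prikhod'ko, de la Rue and Ryzhikov determined all weak limits of powers of the Koopman operator of Chacon's automorphism. We give a short, self-contained proof of their theorem. It rests on a norm inequality read off from the Rokhlin towers and on a maximum principle for the limit polynomials. It uses neither joinings nor unimodality.
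\end{abstract}

\maketitle

\section{Introduction}

Chacon's automorphism $T$ of a probability space $(X,\mu)$ is built by cutting and stacking~\cite{Friedman}. Tower $0$ is a single interval. To obtain Tower $n+1$, one cuts Tower $n$ into three sub-columns of equal width, numbered $0,1,2$, puts one spacer on top of sub-column $1$, and stacks the three pieces in order. The heights thus satisfy $h_0=1$ and $h_{n+1}=3h_n+1$, and the towers increase to $X$. Like every rank-one automorphism, $T$ is ergodic. A much deeper fact, due to del Junco, Rahe and Swanson~\cite{JRS}, is that it has minimal self-joinings.

Let $\hat Tf:=f\circ T$ be the Koopman operator on $L^2(\mu)$, let $\Theta$ be the orthogonal projection onto the constants, and let
$$
\LL:=\Bigl\{L:\ \hat T^{-k_j}\to L\text{ weakly for some sequence of integers }(k_j)\Bigr\}.
$$
Prikhod'ko and Ryzhikov used polynomials in $\hat T$ belonging to $\LL$ to study the spectrum of $T$~\cite{PR2000}. In~\cite{PR2012} they investigated the polynomial limits $P_m(\hat T)$ of $\hat T^{-mh_n}$, and asked for a description of $\LL$. The answer was given by Janvresse, Prikhod'ko, de la Rue and Ryzhikov~\cite{JPRR}: apart from $\Theta$, the elements of $\LL$ are the finite products of operators $P_m(\hat T)$ and powers of $\hat T$. It follows that $T$ is not $\alpha$-weakly mixing for $0<\alpha<1$, that is, $\alpha\Theta+(1-\alpha)\Id\notin\LL$.

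The aim of this note is a simpler proof of that result, which is Theorem~\ref{thm:main} below. The difficulty is to recognize when a limit equals $\Theta$. In~\cite{JPRR} this is done by studying coefficients. Minimal self-joinings attach a measure on $\ZZ$ to each element of $\LL$. The total variation of such measures is controlled through the unimodality of the coefficients of $P_m$, a theorem on convolutions of unimodal distributions, and a formula for the number of nonzero coefficients of $P_m$. This information is carried over to arbitrary powers by a greedy expansion along the heights $(h_n)$ and by the ergodicity of $T\times T$.

We replace all of these steps by two observations. The first is the inequality
$$
\|Lf\|\le\|P_m(\hat T)f\|+\|P_{m+1}(\hat T)f\|,
$$
valid when $L=\lim\hat T^{-k_j}$ and $k_j/h_{n_j}$ tends to a point of $(m,m+1)$ for some $n_j\to\infty$ (Section~\ref{sec:towers}). Because of it, only the moduli $|P_m(z)|$ on the unit circle matter. The second is a strict maximum principle for these moduli (Section~\ref{sec:polynomials}), which yields both of the decay estimates we need. The spectral theorem then completes the proof (Section~\ref{sec:limits}).

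The other ingredients are known, and we reprove them. The odometer coordinates come from~\cite{PR2000,PR2012}. Lemma~\ref{lem:tower}(a), Lemma~\ref{lem:recurrence} and the one-step estimate~\eqref{eq:one step} are in~\cite{JPRR}, and so are, in other forms, the dichotomy behind Proposition~\ref{prop:factor} and the idea of splitting the tower according to whether orbits pass over its top. Removing polynomial factors one at a time is the scheme of~\cite{JPRR} and of Ryzhikov~\cite[Section~8]{Ryzhikov}. Park and Park~\cite{PP}, in their work on exceptional sets for weak mixing, observe that for $3^sq\le m\le 3^s(q+1)$ the coefficient sequence of $P_m$ is a convex combination of translates of those of $P_q$ and $P_{q+1}$. This contains the non-strict form of our maximum principle.

\section{Rokhlin towers over the 3-adic odometer}
\label{sec:towers}

\subsection{The polynomials $\bm{P_m}$}

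Let $\Gamma$ be the group of 3-adic integers $x=\sum_{k\ge0}x_k3^k$. Its Haar probability measure $\lambda$ makes the digits $x_k\in\{0,1,2\}$ independent and uniform. Null sets are ignored throughout. Let $\phi(x)\in\{0,1\}$ be the first digit of $x$ that is not a $2$. For $m\ge0$, put
$$
\phi^{(m)}(x):=\sum_{i=0}^{m-1}\phi(x+i),\qquad
P_m(z):=\int_\Gamma z^{\phi^{(m)}(x)}\,d\lambda(x)=\sum_{\ell=0}^m\pi_m(\ell)\,z^\ell,
$$
where $\pi_m(\ell):=\lambda(\phi^{(m)}=\ell)$. Since $\pi_m$ is a probability distribution, $|P_m|\le1$ on the unit circle $S^1$, and $P_m(\hat T)$ is a contraction of both $L^2(\mu)$ and $L^\infty(\mu)$.

\subsection{Coordinates in Tower $\bm{n}$}

Fix $n$. For a point of the base of Tower $n$, let $x_k$ be the number of the sub-column of Tower $n+k$ that contains it. These are the ternary digits of its relative position in the base, so they identify the base, with its normalized measure, with $(\Gamma,\lambda)$. For $0\le i<h_n$, we write $(x,i)$ for the image under $T^i$ of the base point $x$.

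Let $k$ be the first index with $x_k\neq2$. Then $(x,h_n-1)$ lies in the top level of Tower $n+k$, in sub-column $x_k=\phi(x)$. Its orbit next crosses $\phi(x)$ spacers and enters the bottom of sub-column $x_k+1$. This motion is vertical in Tower $n+k+1$, so the point reached has digits $(0,\dots,0,x_k+1,x_{k+1},\dots)$, which are those of $x+1$. Hence $T^{h_n+\phi(x)}(x,0)=(x+1,0)$, and by iteration
\begin{equation}
\label{eq:return}
T^{mh_n+\phi^{(m)}(x)}(x,0)=(x+m,0)\qquad(m\ge0).
\end{equation}

\subsection{Powers comparable to the height of a tower}

\begin{lemma}
\label{lem:tower}
Let $m\ge0$ be an integer, and let $(k_j)$ and $(n_j)$ be sequences of integers such that $n_j\to\infty$ and $k_j/h_{n_j}\to t$.
\begin{enumerate}
\item[(a)] If $t=m$, then $\hat T^{-k_j}-\hat T^{mh_{n_j}-k_j}P_m(\hat T)\to0$ weakly.
\item[(b)] If $m<t<m+1$ and $\hat T^{-k_j}\to L$ weakly, then for all $f\in L^2(\mu)$,
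$$
\|Lf\|\le\|P_m(\hat T)f\|+\|P_{m+1}(\hat T)f\|.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ and $g$ be linear combinations of indicators of levels of some tower. Such functions are dense in $L^2(\mu)$. Take $j$ large, and write $n:=n_j$, $k:=k_j$ and $r:=k-mh_n$. Then $f$ and $g$ are constant on each level of Tower $n$. Let $f_i$ be the value of $f$ on level $i$.

Let $A$ be the union of the levels $i$ of Tower $n$ such that $0\le i-r<h_n-m$. For such an $i$, since $0\le\phi^{(m)}\le m$, formula~\eqref{eq:return} gives
$$
T^{-k}(x+m,i)=\bigl(x,\,i-r+\phi^{(m)}(x)\bigr).
$$
So the mean of $\hat T^{-k}f$ over level $i$ is $\sum_\ell\pi_m(\ell)f_{i-r+\ell}$. This is also the constant value of $\hat T^{-r}P_m(\hat T)f$ on that level. Therefore
\begin{equation}
\label{eq:exact}
\int_A\hat T^{-k}f\cdot\bar g\,d\mu=\int_A\hat T^{-r}P_m(\hat T)f\cdot\bar g\,d\mu .
\end{equation}
Both integrands are bounded on $X$ by $\|f\|_\infty\|g\|_\infty$.

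(a) The set $A$ omits at most $|r|+m=o(h_n)$ levels, so $\mu(A)\to1$. The claim follows from~\eqref{eq:exact} and density.

(b) Now $m<r<h_n$ for large $j$, and $A$ consists of the levels $i\ge r$. We can also apply~\eqref{eq:exact} with $(m+1,\,r-h_n)$ in place of $(m,r)$. The corresponding set $A'$ consists of the levels $i<r-m-1$. The sets $A$ and $A'$ are disjoint and omit only $m+1$ levels, so $\mu(A\cup A')\to1$. Adding the two identities, we get
$$
\langle\hat T^{-k}f,g\rangle=\int_A\hat T^{-r}P_m(\hat T)f\cdot\bar g\,d\mu
+\int_{A'}\hat T^{h_n-r}P_{m+1}(\hat T)f\cdot\bar g\,d\mu+o(1).
$$
As $\hat T$ is unitary, the Cauchy--Schwarz inequality gives in the limit
$$
|\langle Lf,g\rangle|\le\bigl(\|P_m(\hat T)f\|+\|P_{m+1}(\hat T)f\|\bigr)\,\|g\|.
$$
By density this holds for all $f,g\in L^2(\mu)$, and we take $g=Lf$.
\end{proof}

\section{Estimates for $P_m$ on the unit circle}
\label{sec:polynomials}

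\subsection{Symmetry and recurrence}

\begin{lemma}
\label{lem:recurrence}
For all $m\ge0$ we have $P_m(z^{-1})=z^{-m}P_m(z)$. For all $q\ge0$,
\begin{align*}
P_{3q}(z)&=z^qP_q(z),\\
P_{3q+1}(z)&=\tfrac13z^q\bigl((1+z)P_q(z)+P_{q+1}(z)\bigr),\\
P_{3q+2}(z)&=\tfrac13z^q\bigl(zP_q(z)+(1+z)P_{q+1}(z)\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The first nonzero digit of $x+1$ is $\phi(x)+1$, and the first nonzero digits of two opposite elements of $\Gamma$ add up to $3$. Hence $\phi(-2-x)=1-\phi(x)$, and so $\phi^{(m)}(-1-m-x)=m-\phi^{(m)}(x)$. Since $x\mapsto-1-m-x$ preserves $\lambda$, the first identity follows.

Next, $\phi(3y)=0$, $\phi(3y+1)=1$ and $\phi(3y+2)=\phi(y)$. Thus, for $p\ge0$ and $b\in\{0,1,2\}$, we have $\phi^{(3p+b)}(3y)=p+\phi^{(p)}(y)+\ind{b=2}$. Given $a\in\{0,1,2\}$, write $m+a=3p+b$ and subtract $\phi^{(a)}(3y)=\ind{a=2}$. This gives
$$
\phi^{(m)}(3y+a)=p+\phi^{(p)}(y)+\ind{b=2}-\ind{a=2}.
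$$
So the points with first digit $a$ contribute $\frac13z^{\,p+\ind{b=2}-\ind{a=2}}P_p(z)$ to $P_m(z)$. Summing over $a$ yields the three formulas.
\end{proof}

\subsection{A maximum principle}

For $z\in S^1$ and $q\ge0$, put
$$
\beta(z):=\frac{1+|1+z|}{3},\qquad M_q(z):=\max\bigl(|P_q(z)|,|P_{q+1}(z)|\bigr).
$$
Then $\beta(1)=1$, and $\beta(z)<1$ for $z\ne1$. Lemma~\ref{lem:recurrence} shows that, on $S^1$,
\begin{equation}
\label{eq:one step}
|P_{3q}|=|P_q|,\qquad|P_{3q+1}|\le\beta M_q,\qquad|P_{3q+2}|\le\beta M_q.
\end{equation}
The first relation allows us to view $|P_m|$ as a function of the triadic rational $m/3^s$. The next lemma bounds this function inside an interval by $\beta$ times its maximum at the endpoints.

\begin{lemma}
\label{lem:max}
If $m,q,s\ge0$ are integers and $q<m/3^s<q+1$, then $|P_m|\le\beta M_q$ on $S^1$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being empty. For $s\ge1$, the number $m/3^{s-1}$ lies in $(3q,3q+3)$. Let $p\in\{3q,3q+1,3q+2\}$ be its integer part. If $m/3^{s-1}=p$, then $p\neq3q$, and $|P_m|=|P_p|\le\beta M_q$ by~\eqref{eq:one step}. Otherwise $|P_m|\le\beta M_p$ by induction, and $M_p\le M_q$ by~\eqref{eq:one step}.
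\end{proof}

\begin{corollary}
\label{cor:decay}
\leavevmode
\begin{enumerate}
\item[(a)] For every $m\ge1$, we have $|P_m|\le\beta$ on $S^1$.
\item[(b)] Let $t>0$ be such that $3^st\notin\ZZ$ for all $s\ge0$, and put $q_s:=\lfloor3^st\rfloor$. Then $M_{q_s}(z)\to0$ as $s\to\infty$, for every $z\in S^1\setminus\{1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Lemma~\ref{lem:max} with $q=0$ and $3^s>m$.

(b) Let $M:=\limsup_sM_{q_s}(z)\le1$, and fix $s$. As $u\to\infty$, both $q_{s+u}/3^u$ and $(q_{s+u}+1)/3^u$ tend to $3^st$, which lies in the open interval $(q_s,q_s+1)$. By Lemma~\ref{lem:max}, $M_{q_{s+u}}\le\beta M_{q_s}$ for all large $u$. Hence $M\le\beta(z)M_{q_s}(z)$ for every $s$. It follows that $M\le\beta(z)M$, so $M=0$.
\end{proof}

\section{Description of the weak closure}
\label{sec:limits}

Let
$$
\PP:=\bigl\{P_{m_1}(\hat T)\cdots P_{m_r}(\hat T)\,\hat T^n:\ r\ge0,\ 1\le m_1\le\dots\le m_r,\ n\in\ZZ\bigr\}.
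$$

\begin{theo}[{\cite[Theorem 5.1]{JPRR}}]
\label{thm:main}
We have $\LL=\{\Theta\}\cup\PP$. Moreover, if $\hat T^{-k_j}$ converges weakly to a power of $\hat T$, then the sequence $(k_j)$ is bounded.
\end{theo}

We use two standard facts. First, the contractions of $L^2(\mu)$ form a compact metrizable space in the weak operator topology, and taking adjoints and multiplying by a fixed operator are weakly continuous. So $\LL$ is compact, and it is stable under adjoints and under multiplication by $\hat T^{\pm1}$. Its elements are contractions that commute with $\hat T$ and fix the constants. In particular, $L\in\LL$ equals $\Theta$ as soon as it vanishes on the space $L^2_0$ of functions of mean zero.

Second, by the spectral theorem, each $f\in L^2_0$ has a spectral measure $\sigma_f$ on $S^1$, of total mass $\|f\|^2$, such that
$$
\|Q(\hat T)f\|^2=\int_{S^1}|Q|^2\,d\sigma_f\qquad\text{for every polynomial }Q.
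$$
Since $T$ is ergodic, $\sigma_f(\{1\})=0$.

\subsection{Extraction of one factor}

\begin{prop}
\label{prop:factor}
If $\hat T^{-k_j}\to L$ weakly and $(k_j)$ is unbounded, then $L=L'P_m(\hat T)$ for some $L'\in\LL$ and some $m\ge1$.
\end{prop}

\begin{proof}
After passing to a subsequence, $k_j\to+\infty$ or $k_j\to-\infty$. Suppose first that $k_j\to+\infty$. Choose $n_j\to\infty$ with $h_{n_j}\le k_j<h_{n_j+1}$. Along a further subsequence, $k_j/h_{n_j}$ tends to some $t\in[1,3]$. Since $h_{n+1}/h_n\to3$, for every $s\ge0$ we have
$$
k_j/h_{n_j-s}\to3^st .
$$
We apply Lemma~\ref{lem:tower} with $n_j-s$ in place of $n_j$.

If $m:=3^st$ is an integer for some $s$, then part (a) of that lemma gives $L=L'P_m(\hat T)$, where $L'\in\LL$ is any weak cluster point of $\hat T^{mh_{n_j-s}-k_j}$.

Otherwise, part (b) applies for every $s$, with $m=q_s:=\lfloor3^st\rfloor$. For $f\in L^2_0$ it gives
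$$
\|Lf\|\le\|P_{q_s}(\hat T)f\|+\|P_{q_s+1}(\hat T)f\|\le2\Bigl(\int_{S^1}M_{q_s}^2\,d\sigma_f\Bigr)^{1/2}.
$$
The right-hand side tends to $0$ as $s\to\infty$, by Corollary~\ref{cor:decay}(b) and dominated convergence. Thus $L=\Theta$, and in particular $L=LP_1(\hat T)$.

Finally, suppose that $k_j\to-\infty$. The case just treated gives $L^*=KP_m(\hat T)$ with $K\in\LL$ and $m\ge1$. By Lemma~\ref{lem:recurrence}, $L=P_m(\hat T^{-1})K^*=K^*\hat T^{-m}P_m(\hat T)$, and we take $L':=K^*\hat T^{-m}\in\LL$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $f\in L^2_0$ and $m_1,\dots,m_r\ge1$, Corollary~\ref{cor:decay}(a) and dominated convergence give
\begin{equation}
\label{eq:products}
\|P_{m_1}(\hat T)\cdots P_{m_r}(\hat T)f\|^2\le\int_{S^1}\beta^{2r}\,d\sigma_f\xrightarrow[r\to\infty]{}0.
\end{equation}

Lemma~\ref{lem:tower}(a), with $n_j=j$ and $k_j=mh_j+k$, shows that $\hat T^{-k}P_m(\hat T)\in\LL$ for all $k\in\ZZ$ and $m\ge1$. As $\LL$ is closed, $LP_m(\hat T)\in\LL$ for all $L\in\LL$. Hence $\PP\subset\LL$. Also $P_1(\hat T)^r\to\Theta$ by~\eqref{eq:products}, so $\Theta\in\LL$.

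Conversely, let $L\in\LL\setminus\PP$. Since $L$ is not a power of $\hat T$, it is a limit along an unbounded sequence, and Proposition~\ref{prop:factor} gives $L=L_1P_{m_1}(\hat T)$. Here $L_1$ again belongs to $\LL\setminus\PP$, for otherwise $L$ would be in $\PP$. Repeating the argument, we obtain for every $r$ a factorization
$$
L=L_rP_{m_r}(\hat T)\cdots P_{m_1}(\hat T),\qquad L_r\in\LL,\quad m_1,\dots,m_r\ge1 .
$$
Since $\|L_r\|\le1$, it follows from~\eqref{eq:products} that $L$ vanishes on $L^2_0$. Thus $L=\Theta$.

Finally, suppose that $\hat T^n$ is a limit along an unbounded sequence. Then $\hat T^n=L'P_m(\hat T)$ by Proposition~\ref{prop:factor}, and any nonzero $f\in L^2_0$ satisfies
$$
\|f\|^2\le\|P_m(\hat T)f\|^2\le\int_{S^1}\beta^2\,d\sigma_f<\|f\|^2,
$$
a contradiction.
\end{proof}

\begin{corollary}[\cite{JPRR}]
For $0<\alpha<1$, Chacon's automorphism is not $\alpha$-weakly mixing.
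\end{corollary}

\begin{proof}
Otherwise, by Theorem~\ref{thm:main}, $\alpha\Theta+(1-\alpha)\Id=Q(\hat T)$ for a Laurent polynomial $Q$ with $Q(1)=1$. Then the nonzero Laurent polynomial $(z-1)(Q(z)-1+\alpha)$ annihilates $\hat T$, so $L^2(\mu)$ is a finite sum of eigenspaces. These are one-dimensional by ergodicity, whereas $L^2(\mu)$ has infinite dimension.
\end{proof}

\end{document}
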